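\documentclass{ws-ijmpa}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\C{{\cal C}}
\def\M{{\cal M}}
\def\E{{\cal E}}
\def\L{{\cal L}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{THE DARK RADIATION OF A HOT BRANE-UNIVERSE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper determines the dark radiation term in the Friedmann equation of a
Randall-Sundrum brane which starts hot, in an empty bulk. The gravitons that
it emits are followed in all directions, through any number of bounces, and
with their full back-reaction on the geometry. I show that they cool into a
thin layer, which adds to the brane density in both the linear and the
quadratic terms of the Friedmann equation. The final amount of dark radiation
obeys a closed law, asymptotically exact for a long high-energy era.
\end{abstract}

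In the simplest picture of a brane-universe, the five-dimensional bulk
contains nothing but a cosmological constant $\Lambda=-6/\ell^2$. If the
tension of the mirror-symmetric brane has the Randall-Sundrum
value\cite{rs}, $\kappa^2\sigma=6/\ell$, a flat universe of density $\rho$
expands according to\cite{bdl,cosmors}
\beq
H^2={1\over\ell^2}\left(2{\rho\over\sigma}+{\rho^2\over\sigma^2}\right)
+{\C\over a^4}.
\label{fried}
\eeq
Standard cosmology is recovered for $\rho\ll\sigma$, provided that the last
term, the {\it dark radiation}, is small at nucleosynthesis\cite{review}.
At this level $\C$ is a free constant.

A hot brane, however, radiates gravitons, and these generate $\C$. Hebecker
and March-Russell\cite{hm} observed that the gravitons emitted when
$\rho\gg\sigma$ fall back and bounce on the brane, and that their
contribution grows with the logarithm of the initial density. Working to
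first order in the emission rate, they left open an efficiency factor between
$5\pi/32$ and $1$. Their lower estimate assumes that only the momentum
parallel to the brane survives the bounces. Langlois, Sorbo and
Rodr\'{\i}guez-Mart\'{\i}nez\cite{lsr} included the back-reaction by means of
a Vaidya metric. This requires all gravitons to leave at right angles, so that
none returns, and the logarithm is then absent. Langlois and Sorbo\cite{ls}
restored the angular distribution and followed the bounces numerically in a
fixed Anti-de Sitter bulk, for initial densities up to about $10^3\sigma$.
Successive bounces were also studied by Iofa\cite{iofa}. To my knowledge, the
bounces and the back-reaction have not been treated together. I do so here.

Let us first specify the model, which is that of Ref.~\cite{ls} except that
the bulk metric is dynamical. I set $\ell=1$. The brane contains radiation,
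with initial density $\rho_i$, and the bulk is initially Anti-de Sitter. The
brane loses energy at the rate\cite{lsr}
\beq
{d\rho\over dt}+4H\rho=-\alpha{\rho^2\over\sigma},
\label{loss}
\eeq
where $\alpha\simeq0.019$ for the standard model; I allow any constant
$0<\alpha\le1$. The gravitons form a collisionless gas and are reflected by
the brane without absorption. A graviton with momentum $p$ along the brane has
energy $p\cosh\psi$ and transverse momentum $p\sinh\psi$. Let $d\nu(\psi)$,
$\psi>0$, be the distribution of $\psi$ at emission, weighted by $p$ and
normalized by
\beq
\int\cosh\psi\,d\nu=1,\qquad \beta\equiv\int d\nu<1 .
\eeq
Thus $\beta$ is the ratio of emitted parallel momentum to emitted energy,
which is the lower efficiency considered in Ref.~\cite{hm}. The distribution
$\nu$ is fixed, and arbitrary apart from the condition
$\int e^{2\psi}d\nu<\infty$. The thermal distribution function of
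Ref.~\cite{ls}, proportional to $(p\sinh\psi)^3e^{-p\cosh\psi/T}$, gives
\beq
d\nu={32\over\pi}{\sinh^4\psi\over\cosh^8\psi}\,d\psi,\qquad
\beta={64\over35\pi}\simeq0.582 .
\eeq
I consider any solution, homogeneous and isotropic along the brane, which
extends to $a\to\infty$ and is regular, in the sense that the field and
geodesic equations hold and the moments used below are finite. The existence
of the solution is assumed, not proved. No approximation is made within the
model.

The results are the following. Normalize $a$ so that $\rho_ia_i^4=\sigma$,
and define
\beq
X={\rho a^4\over\sigma},\qquad Y=\beta(1-X),\qquad
\rho_g={\sigma Y\over a^4},\qquad N={1\over4}\ln{\rho_i\over\sigma}.
\eeq
Fix $\delta>0$ and let $N$ be large enough, depending on $\delta$. For
$ea_i\le a\le1/\delta$, that is during the high-energy era and the transition
which ends it, {\it the Friedmann equation is}
\beq
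H^2=2{\bar\rho\over\sigma}+{\bar\rho^2\over\sigma^2},\qquad
\bar\rho=\rho+\rho_g\left[1+O_\delta\!\left(\ln^{-1/2}(a/a_i)\right)\right].
\label{resA}
\eeq
Let moreover $\epsilon_*$ be the positive root of
\beq
\epsilon_*+(1-\beta)\ln\left(1+{\epsilon_*\over\beta}\right)
={\alpha\over4}\ln{\rho_i\over\sigma}.
\label{law}
\eeq
Then $X$ and $\C$ have limits as $a\to\infty$, and {\it the final ratio
$\epsilon=\C_\infty/(2X_\infty)$ of dark to ordinary radiation is given by}
(\ref{law}):
\beq
\epsilon=\epsilon_*\,[1+o(1)],\qquad
{1\over X_\infty}=1+{\epsilon_*\over\beta}+O(\alpha)
\qquad(N\to\infty).
\label{resB}
\eeq
All the estimates are uniform in $\alpha$, and $\epsilon_*$ need not be small.
The constants implied by $O$, $\lesssim$ and $\asymp$, and the positive
constants $c$, depend only on $\nu$, and also on $\delta$ when this is
indicated.

The derivation rests on an exact energy for the graviton gas. I first obtain
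this energy, then show that it decays at high density and stays small through
the transition, and finally bound the effect of the last bounces.

Let us begin with {\it the bulk equations}. I use null coordinates of the
Bondi type, familiar from spherical collapse\cite{christo},
\beq
ds^2=z^{-2}\left(\gamma_{ab}dx^adx^b+\delta_{ij}dx^idx^j\right),\qquad
\gamma_{ab}dx^adx^b=-F\,d\eta^2+2\,d\eta\,dy .
\eeq
The brane is at $y=0$, where $F=1$, $z=Z(\eta)\equiv1/a$, and $\eta$ is the
conformal time. The surfaces of constant $\eta$ extend from the brane towards
the past, and they cover all of the bulk that can influence it.

The comoving momentum $k=pa$ of a graviton is conserved, also at a bounce, and
the graviton moves in the metric $\gamma$ like a particle of mass $k$. Let
$\lambda$ be its proper time in $\gamma$, $v^a$ its velocity, and
$q=d\eta/d\lambda$. Then
\beq
{dy\over d\eta}={1\over2}\left(F-q^{-2}\right),\qquad
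{dq\over d\eta}=-Gq,\qquad G\equiv{1\over2}\partial_yF .
\label{geo}
\eeq
On the brane $q=e^\psi$, and a bounce replaces $q$ by $1/q$. I give each
graviton the weight $d\mu=(\kappa^2/3)\,k\,dn$, where $dn$ is the number per
comoving volume on one side of the brane. The integral with this weight at
fixed $\eta$ is written $\la\cdots\ra$, with a subscript when the range of $y$
is restricted. By (\ref{loss}), $dX/d\eta=-\alpha X^2Z^3$, and the emitted
weight is $d\mu=\alpha X^2Z^3d\eta\,d\nu$. Hence $\la1\ra=Y$ exactly.

The $(ab)$ components of the bulk energy-momentum tensor are
$3z^3t_{ab}/\kappa^2$, where $t^{ab}dy=\int v^av^bd\mu/q$, the integral being
over the gravitons in $dy$. Define $\Theta=-t^a{}_a$, so that
$\Theta\,dy=\int d\mu/q$, and extend $\C$ into the bulk by
$\C z^4=1-(\nabla z)^2$, with $\nabla$ the connection of $\gamma$. The
five-dimensional Ricci tensor is that of $\gamma_{ab}\oplus\delta_{ij}$ plus
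$3\nabla_A\nabla_Bz/z+[\nabla^2z-4(\nabla z)^2/z]\,z\,g_{AB}$, and the scalar
curvature of $\gamma$ is $-\partial_y^2F$. Einstein's equations therefore read
\beq
\nabla_a\nabla_bz=z^4(t_{ab}+\Theta\gamma_{ab})-2\C z^3\gamma_{ab},\qquad
\partial_yG=4z^3\Theta-6\C z^2 ,
\label{einstein}
\eeq
and they imply
\beq
\nabla_a\C=-2(t_{ab}+\Theta\gamma_{ab})\nabla^bz .
\label{gradC}
\eeq
Put $S=\partial_yz$ and $\Phi=2\partial_\eta z+FS$, so that
$S\Phi=1-\C z^4$. With the subscript $0$ for $y=0$, the junction conditions
and the definition of $H$ give
\beq
K\equiv{S_0+\Phi_0\over2}=1+XZ^4,\qquad G_0=4XZ^3,\qquad
H={S_0-\Phi_0\over2}.
\label{junction}
\eeq
Thus (\ref{fried}) still holds, with the time-dependent value $\C_0$.

The radial equations can be integrated explicitly. Along a surface of constant
$\eta$, (\ref{einstein}) and (\ref{gradC}) give $dS=z^4q\,d\mu$ and
$d\C=-(q\Phi+S/q)\,d\mu$. Hence $d(\C/S)=-w\,d\mu$, with
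$w\equiv1/q+q/S^2$. Beyond the last graviton the bulk is Anti-de Sitter, so
that $\C=0$ and $S$ takes a value $s(\eta)$ independent of $y$. With
$\zeta\equiv z/Z$, one finds
\beq
\C(y)=S(y)\la w\ra_{>y},
\label{Csol}
\eeq
\beq
g(y)\equiv{G(y)\over Z^3}=4X+4\la\zeta^3/q\ra_{<y}
-2\left\la\left[\min(\zeta,\zeta(y))^3-1\right]w\right\ra .
\label{gsol}
\eeq
As long as $H>0$ one has $S\ge S_0=K+H\ge1$, so that $\zeta\ge1$ and
$\C\ge0$. Equation (\ref{fried}) then prevents $H$ from vanishing, and these
inequalities hold at all times.

It is convenient to use a new time $d\tau=Z^3d\eta$, with derivative denoted
by a prime and $\tau=0$ initially, and a new distance $\xi=Z^3y$. Then
\beq
X={1\over1+\alpha\tau},\qquad Y=\beta\alpha\tau X,\qquad
(\ln a)'=h\equiv{H\over Z^4},
\label{XY}
\eeq
and $\beta\le X+Y\le1$. If $\bar g$ is the mean of $g$ between the brane and
the graviton, (\ref{geo}) becomes
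\beq
\xi'={1\over2}(1-q^{-2})+(\bar g-3h)\,\xi,\qquad q'=-gq .
\label{motion}
\eeq
Finally, the $(\eta y)$ component of (\ref{einstein}) beyond the last graviton
gives $s'=-g_\infty s$, where $g_\infty$ is the value of $g$ in that region.

Let us now construct {\it the energy of the gas}. The radial equations give
\beq
s-S_0=Z^4\la\zeta^4q\ra,\quad
{1\over S_0}-{1\over s}=Z^4\la\zeta^4q/S^2\ra,\quad
\Phi_0={1\over S_0}-Z^4\la w\ra .
\label{three}
\eeq
Inserting them into (\ref{junction}), one obtains
\beq
\M\equiv{(s-1)^2\over2sZ^4}=X+Y+U,\quad
U={1\over2}\left\la{(q-1)^2\over q}+(\zeta^4-1)\,q\,(1-S^{-2})\right\ra ,
\label{M}
\eeq
and the {\it exact Friedmann equation}
\beq
H={s-s^{-1}\over2}-{Z^4\over2}\left[P+\la(\zeta^4-1)q(1+S^{-2})\ra\right],
\qquad P\equiv\la q-1/q\ra ,
\label{exact}
\eeq
in which $(s-s^{-1})/2=(2\M Z^4+\M^2Z^8)^{1/2}$. The quantity $U$ is
non-negative. It vanishes when all the gravitons sit on the brane ($\zeta=1$)
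and move along it ($q=1$). The departure from such a thin layer will be
measured by
\beq
Q=\left\la{(q-1)^2\over q}+(\zeta^4-1)q\right\ra,\quad
D=\left\la{\zeta^3-1\over q}+(2\zeta^4-\zeta^3-1){q\over S^2}\right\ra .
\eeq
One has $U\le Q/2$, $D\ge\la(\zeta^3-1)w\ra$ and, by the Cauchy-Schwarz
inequality, $P^2\le Q(Q+4Y)$. From $H=K-\Phi_0$ one also gets
\beq
h=h_0+{1-S_0^{-1}\over Z^4}+\la q/S^2\ra,\qquad
{\beta^2\over2\M}\le h_0\equiv X+\la1/q\ra\le2\M .
\label{h}
\eeq
The lower bound follows from $\la1/q\ra\ge Y^2/\la q\ra\ge Y^2/2\M$ and
$2\M X+Y^2\ge(X+Y)^2$.

Eliminating $X$ between (\ref{gsol}) and (\ref{M}) gives $g_\infty=4\M-2I$,
where
\beq
I=\left\la\zeta^4q-\zeta^3/q-(\zeta^4-\zeta^3)\,q/S^2\right\ra .
\eeq
Since $(\ln\M)'=4h-g_\infty(s+1)/(s-1)$, equation (\ref{exact}) leads to the
identity
\beq
\M'=-2\M D+BI,\qquad B\equiv{4\M\over s-1}={2(s-1)\over sZ^4}.
\label{Mdot}
\eeq
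The first term has a definite sign, and it is responsible for the cooling. For
the second, note that $I\le s/Z^4$ and $I\le P+Q$.

The momentum $P$ is of order $\sqrt Q$, and it must be removed from this
balance. Let $W=2\la q\xi\ra$. Neither emission nor bounces change $W$, and
(\ref{motion}) gives
\beq
W'=P+2\la q\xi(\bar g-g)\ra-3hW .
\label{Wdot}
\eeq
Since $\zeta-1=Z^{-4}\int S\,d\xi$, one has
$W\le Z^4\la(\zeta^4-1)q\ra/2S_0$. The energy that I shall use is
$\E=U-BW$. By the last inequality, it satisfies
\beq
{\Delta\over2S_0}\,Q\le\E\le{Q\over2},\qquad
\Delta\equiv S_0-{1\over S_0}-2\left(1-{1\over s}\right),
\label{coercive}
\eeq
whenever $\Delta\ge0$. To differentiate it, use
$(X+Y)'=-(1-\beta)\alpha X^2$ and $B'=4hB-2g_\infty/(sZ^4)$. The term $BP$
cancels, and there remains
\beq
\E'\le-2\M D+BQ+2B\la q\xi(g-\bar g)\ra+{2g_\infty W\over sZ^4}+\alpha X^2 .
\eeq
By (\ref{gsol}), both $g-\bar g$ and $g_\infty$ are at most $4(h_0+D)$. Since
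$B+2/(sZ^4)=2/Z^4$, one arrives at
\beq
\E'\le-\left(2\M-{4Q\over S_0}\right)D
+\left({2\over Z^4}+{8\M\over S_0}\right)Q+\alpha X^2 ,
\label{Edot}
\eeq
which is valid at all times.

Let us turn to {\it the high-energy era}, $Z\ge Z_1$, where $Z_1$ is a large
constant which depends only on $\nu$. Initially $Z=e^N$ and $\M=1$. As long as
$\M\le2$, (\ref{h}) gives $h\ge\beta^2/4$, and therefore
$\int d\tau/Z^4\le1/(\beta^2Z_1^4)$. Moreover $s\ge2$, and (\ref{Mdot})
implies $(\ln\M)'\le-2D+8/Z^4$. For large $Z_1$, $\M$ thus never reaches $2$.
As $\M\ge\beta$, one also finds
\beq
\int D\,d\tau\lesssim1 .
\label{intD}
\eeq
It follows that $S\asymp Z^4$, $\zeta-1\asymp\xi$, $Q\lesssim1$ and
$h=h_0+O(Z^{-4})$, so that one can assume $h\le7h_0/6<5$. Equations
(\ref{coercive}) and (\ref{Edot}) reduce to
\beq
\E\asymp Q,\qquad \E'\le-\beta D+O(Z^{-4})\,Q+\alpha X^2 .
\label{Ehigh}
\eeq

This is not yet a decay law, because $D$ does not control $Q$. I therefore add
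to $\E$ a multiplier of the virial, or Morawetz, type\cite{morawetz}. Define,
for each graviton,
\beq
j={(q-1)^2\over q}+\xi(1+\xi)^3q,\qquad d={\xi(1+\xi)^2\over q},
\eeq
so that $\la j\ra\asymp Q$ and $\la d\ra\lesssim D$, and fix $\xi_0=1/500$.
From (\ref{gsol}),
\beq
-2D\le g,\ \bar g\le4h_0+4D,\qquad
g\ge4h_0-O(D)\quad\hbox{for }\xi\ge\xi_0 .
\label{gbounds}
\eeq
The last bound uses $\la1/q\ra_{>\xi_0}\lesssim D$. The multiplier has three
parts,
\beq
f_+=(u^2q^2-4)_+,\quad f_-=(1+\xi)(q^{-2}-4)_+,\quad
f_0=-\min(\xi,\xi_0)(q-q^{-1}),
\eeq
where $(\cdot)_+$ is the positive part. Here $u=1-\xi$ for $\xi\le\xi_0$, and
$u=(1-\xi_0)[(A+\xi)/(A+\xi_0)]^3$ for $\xi\ge\xi_0$, with $A=2/\beta^2$. Thus
$u\asymp(1+\xi)^3$ and $Ah\ge1/2$. Let us differentiate each part along
(\ref{motion}).

The first part controls the gravitons which are leaving fast or are far away.
Where $f_+>0$ and $\xi<\xi_0$, one has $q>2$, hence $\xi'\ge1/4-O(D)$ and
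$(\ln uq)'\le-1/4+O(D)$. For $\xi>\xi_0$, one has $\xi'\le(h+4D)(A+\xi)$,
hence $(\ln uq)'\le3h-4h_0+O(D)\le-h_0/2+O(D)$. Since $j\gtrsim1$ wherever
$f_+>0$,
\beq
f_+'\le-cf_++O(D)(f_++j).
\label{fplus}
\eeq

The second part controls the gravitons which are returning fast. For $q<1/2$,
\beq
f_-'+f_-\le-{1\over2}q^{-4}+O(1+D)\,(1+\xi)\,q^{-2}.
\eeq
Apply Young's inequality to
$(1+\xi)q^{-2}=(q^{-4})^{1/3}[(1+\xi)^{3/2}/q]^{2/3}$. In this range of $q$,
$(1+\xi)^{3/2}/q$ is $O(d)$ for $\xi\ge\xi_0$ and $O(j)$ for $\xi<\xi_0$, and
$1+\xi\lesssim j$. Therefore
\beq
f_-'\le-f_-+O(d)+O(j)\,{\bf 1}_{\xi<\xi_0}+O(D)(f_-+j).
\label{fminus}
\eeq

The third part controls the kinetic energy near the brane. For $\xi<\xi_0$,
\beq
f_0'\le-{(q-1)^2\over2q}+[7h+O(D)]\,\xi\,(q+q^{-1}).
\eeq
Now $q+q^{-1}\le3(q-1)^2/q+3\min(q,q^{-1})$, and $21h\xi_0<1/4$. The same
inequality shows that $j\lesssim(q-1)^2/q+d$ for $\xi<\xi_0$, and that
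$\min(\xi,\xi_0)(q+q^{-1})\lesssim j$ everywhere. Hence $|f_0|\lesssim j$ and
\beq
f_0'\le\begin{cases}-cj+O(d)+O(D)\,j, & \xi<\xi_0,\\
O(q+q^{-1})+O(D)\,j, & \xi>\xi_0.\end{cases}
\label{fzero}
\eeq
For $\xi>\xi_0$ one has $1/q\lesssim d$ and $u^2q^2\le2f_++O(1/q)$. Young's
inequality, applied to $(1+\xi)^4q\asymp(u^2q^2)^{2/3}(1/q)^{1/3}$, then gives
for any $\theta>0$
\beq
j+q+q^{-1}\le\theta f_++O_\theta(d)\qquad(\xi>\xi_0).
\label{young}
\eeq

Take $f=f_++f_-+C_1f_0$, with $C_1$ so large that (\ref{fzero}) dominates the
term $O(j)$ in (\ref{fminus}), and then take $\theta$ small. Adding the three
estimates, one obtains
\beq
f'\le[-c+O(D)]\,(f_++f_-+j)+O(d).
\eeq
On the brane $f$ is invariant under $q\to1/q$, so that {\it the bounces do not
change} $\la f\ra$. Emission adds $O(\alpha X^2)$ to $\la f\ra'$, because
$\int e^{2\psi}d\nu$ is finite.

Consider finally $\L=C_2\E+\la f\ra$. For large $C_2$ one has
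$\L\asymp Q+\la f_++f_-\ra$, and the term $-\beta D$ in (\ref{Ehigh}) absorbs
$O(\la d\ra)$. None of the constants so far depends on $Z_1$, which can now be
taken large enough to absorb the term $O(Z^{-4})Q$. Then
$\L'\le[-c+O(D)]\L+O(\alpha X^2)$, with $\L=0$ initially. Using (\ref{intD})
and $X(\tilde\tau)\le(1+\tau-\tilde\tau)X(\tau)$ for $\tilde\tau\le\tau$, one
concludes that
\beq
Q\lesssim\alpha\int_0^\tau e^{-c(\tau-\tilde\tau)}X(\tilde\tau)^2d\tilde\tau
\lesssim\alpha X^2\le{Y\over\beta\tau}.
\label{cool}
\eeq
In other words, {\it the transverse energy of the gas is at most of the order
of the energy emitted in one Hubble time}, however long the emission has
lasted.

The duration $\tau_1$ of this era follows. By (\ref{M}) and (\ref{exact}),
$h=X+Y-P/2+O(Q+Z^{-4})$, and by (\ref{Wdot}), $P=W'+O((1+D)Q)$ with
$W\lesssim Q$. The integrals of $Q$, $DQ$ and $Z^{-4}$ are all $O(1)$. Since
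$\int h\,d\tau=N-\ln Z_1$, (\ref{XY}) gives
\beq
N=\beta\tau_1+{1-\beta\over\alpha}\ln(1+\alpha\tau_1)+O(1).
\label{duration}
\eeq
In particular $\tau_1\asymp N$, and $\alpha X(\tau_1)^2\le1/(4\tau_1)$ tends
to zero as $N\to\infty$.

Let us next follow the gas through {\it the transition}, $\delta\le Z\le Z_1$.
Suppose provisionally that $Q$ stays below a small constant which depends on
$\delta$. Then $\beta\le\M\le2$ and $h\ge\beta^2/4$. The transition thus lasts
a time $O_\delta(1)$ in $\tau$, and $s$ remains in a compact subset of
$(1,\infty)$. One has
$\la\zeta^4q\ra\le Y+Q+|P|/2\le\M+O(\sqrt Q)$, so that (\ref{three}) and
(\ref{M}) give $S_0\ge s-(s-1)^2/2s-O_\delta(\sqrt Q)$. Substituting into
(\ref{coercive}), one finds
\beq
\Delta\ge{(s-1)^3(s+3)\over2s(s^2+2s-1)}-O_\delta(\sqrt Q).
\eeq
This is bounded below by a positive constant, and therefore $\E$ and $Q$ are
still comparable. The coefficient of $D$ in (\ref{Edot}) is negative, which
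leaves $\E'\le O_\delta(\E)+\alpha X^2$. By Gronwall's inequality,
$Q=O_\delta(\alpha X(\tau_1)^2)$. For large $N$ this is smaller than the bound
provisionally assumed, which consequently holds throughout. Since $X$ changes
by a bounded factor during the transition, (\ref{cool}) extends to all
$Z\ge\delta$ in the form $Q=O_\delta(Y/\tau)$.

For $a\ge ea_i$ one has $1\le\ln(a/a_i)=O_\delta(\tau)$. Both $U$ and the
bracket in (\ref{exact}) are then $O_\delta(Y/\sqrt\tau)$. As the function
$x\mapsto(2x+x^2)^{1/2}$ has slope larger than one, this proves (\ref{resA}).

There remains {\it the low-energy era}, $Z\le\delta$, with $\delta$ now small.
The gravitons eventually fall away from the brane, and the layer does not stay
thin. One can nevertheless show that $\C_0$ hardly changes. Let the subscript
$2$ denote the time when $Z=\delta$, and take $N$ large enough that
$Q_2\le Y_2$. At that time $1\le S\le s=1+O(\delta^2)$ by (\ref{M}), and
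(\ref{Csol}) gives on the brane
\beq
\C_0(\tau_2)=2Y_2\left[1+O(\delta^2)+O_\delta(1/N)\right].
\label{C2}
\eeq
Afterwards, the component of (\ref{gradC}) along the brane gives the balance
equation (compare Ref.~\cite{ls})
\beq
{d\C_0\over d\eta}=-2K{dX\over d\eta}-2H\Pi ,
\label{balance}
\eeq
where $\Pi\,d\eta$ is the integral of $\sinh|\psi|\,d\mu$ over the gravitons
which reach or leave the brane during $d\eta$. The first term is small.
Indeed $H\ge Z^2\sqrt{2X}$ implies
\beq
X_2-X_\infty=\int\alpha X^2{Z^4\over H}\,d\ln a\le\alpha X_2\delta^2
={\delta^2Y_2\over\beta\tau_2}.
\label{late}
\eeq
It follows that $\C_0\lesssim1$, and thus $H\lesssim\delta^2$, at all later
times.

To bound the pressure term, consider for each graviton
$V=-dz/d\lambda=(S/q-q\Phi)/2$. If $n^a$ is the unit vector orthogonal to
$v^a$, (\ref{einstein}) gives
\beq
{dV\over d\lambda}=-z^4t_{ab}n^an^b-2\C z^3\le0 .
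\eeq
On the brane $V=H\cosh\psi-K\sinh\psi$. An incoming graviton therefore has
$V\ge K\sinh|\psi|$, and its bounce lowers $V$ by $2K\sinh|\psi|$. Hence
{\it $V$ never increases}, and just after a bounce it is at least minus its
value just before. The sum of $2K\sinh|\psi|$ over all the future bounces of a
graviton is consequently at most $2V_+$, where $V_+$ is the positive part of
its present value of $V$.

At $\tau_2$, (\ref{Csol}) gives $\C(y)\lesssim Y_2$ for all $y$. Since
$-\Phi\le\C z^4/S$,
\beq
\la V_+\ra\lesssim\la1/q\ra+\delta^4Y_2\la\zeta^4q\ra\lesssim Y_2 .
\eeq
A graviton emitted later starts with $V\le H\cosh\psi$, and the total
contribution of such gravitons to $\int\Pi\,d\eta$, emission included, is
$O(X_2-X_\infty)$. As $K\ge1$, one obtains $\int\Pi\,d\eta\lesssim Y_2$. Both
terms of (\ref{balance}) are thus integrable, with integrals
$O(\delta^2Y_2)$. Together with (\ref{C2}) and (\ref{late}), this shows that
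$\C_0$ converges and that
\beq
\C_0=2Y\left[1+O(\delta^2)+O_\delta(1/N)\right]\qquad(Z\le\delta).
\label{Cfinal}
\eeq
Taking $N$ large and then $\delta$ small, one finds
$\epsilon=\beta\alpha\tau_\infty[1+o(1)]$, where $\tau_\infty$ is the final
value of $\tau$.

To evaluate $\tau_\infty$, fix one small value of $\delta$. For large $N$,
(\ref{Cfinal}) gives $H^2\ge(2X+\C_0)Z^4\ge\beta Z^4$, so that the low-energy
era lasts a time $O(\delta^2)$ in $\tau$. Hence $\tau_\infty=\tau_1+O(1)$, and
$\tau_\infty$ also satisfies (\ref{duration}). Without its remainder, that
equation is precisely (\ref{law}), written for
$\tau_*=\epsilon_*/(\beta\alpha)$. Its right hand side has a slope between
$\beta$ and $1$, so that $\tau_*\ge N$ and $\tau_\infty=\tau_*+O(1)$. This
completes the proof of (\ref{resB}).

Let us compare with the earlier results. When $\alpha N$ is small,
(\ref{law}) reduces to
\beq
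\epsilon_*\simeq{\beta\alpha\over4}\ln{\rho_i\over\sigma}
={16\,\alpha\over35\pi}\ln{\rho_i\over\sigma},
\eeq
the last expression being for the thermal spectrum. The efficiency factor of
Ref.~\cite{hm} is thus {\it equal} to $\beta$, which was known only as a lower
estimate. The limit $\alpha/4$ of the Vaidya model\cite{lsr} is a feature of
strictly radial emission: for any fixed $\nu$ of the kind considered here,
$\epsilon$ grows without bound. When $\alpha N$ is large,
$\epsilon_*\sim\alpha N$ for every $\nu$, and the dependence on the angular
distribution disappears at leading order. Note also that, by (\ref{resA}),
$\C_0/a^4\simeq2\rho\rho_g/\sigma^2+\rho_g^2/\sigma^2$ at high energy. This
far exceeds the Anti-de Sitter curvature deep in that era, even when
$\rho_g\ll\rho$, which is why I have not expanded around a fixed bulk.

One can illustrate the size of the effect with $\alpha=0.019$ and
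$\beta=0.582$. With the usual entropy dilution from $106.75$ to $10.75$
degrees of freedom, the equivalent number of extra neutrino species is
$\Delta N_{\rm eff}\simeq2.9\,\epsilon$. For the lowest fundamental mass
allowed by gravity experiments\cite{review},
$M\equiv\kappa^{-2/3}\sim10^8$ GeV, and for $\rho_i\sim M^4\sim10^{20}\sigma$,
(\ref{law}) gives $\epsilon_*\simeq0.13$, or $\Delta N_{\rm eff}\simeq0.4$.
A limit $\Delta N_{\rm eff}\lesssim0.2$, typical of present data\cite{act},
corresponds to $\rho_i\lesssim10^{11}\sigma$. These figures are only
indicative. They use the asymptotic law at $N\lesssim12$, I have given no
numerical bound on the remainder in (\ref{resB}), and the limit on $\rho_i$
depends exponentially on that remainder.

Two questions are left open in the homogeneous problem: the existence of the
solution for all times, and the correction to (\ref{law}), which I expect to
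be of order $\alpha$. Beyond it, the layer of gravitons found here is part of
the background throughout the high-energy era, and its effect on cosmological
perturbations has still to be worked out.

\end{document}
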